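\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defs}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{On the Density of Obstructions to Equitable List Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1970, Hajnal and Szemer\'edi proved that graphs of maximum degree less than $k$ are equitably $k$-colourable. For sparse graphs, a lower bound on the minimum degree can replace the upper bound on the maximum degree. Kierstead, Kostochka and Xiang raised the problem of finding the exact sparseness that makes a graph of minimum degree at least two strongly equitably $k$-choosable. They solved it for $k\in\{3,4\}$ and announced work on $k=5$. We solve it for every $k\geq 6$: it suffices that each set $A$ of at least two vertices spans at most $\frac32|A|-2$ edges. We also solve the problem for minimum degree at least $d$ whenever $d\geq3$ and $k\geq 3d+13$. In particular, maximum average degree at most $d+1-\frac dk$ then suffices. These bounds are sharp, even without lists.
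\end{abstract}

\section{Introduction and Notation}

In 1970, Hajnal and Szemer\'edi \cite{HS} proved that every graph of maximum degree less than $k$ has an \emph{equitable} $k$-colouring: a proper $k$-colouring whose $k$ classes differ in size by at most one. In 2003, Kostochka, Pelsmajer and West \cite{KPW} introduced a list version, in which each of the $n$ vertices has a list of $k$ colours and no colour may be used more than $\lceil n/k\rceil$ times. We work with a stronger notion, due to Kierstead, Kostochka and Xiang \cite{KKXplanar}.

\begin{defs}
Let $G$ be a graph with $qk+r$ vertices, where $0\leq r<k$, and let $L$ assign a list of $k$ colours to each vertex. An $L$-colouring\footnote{That is, a proper colouring in which every vertex receives a colour from its list. All graphs are finite and simple unless we say otherwise.} of $G$ is \textnormal{strongly equitable (SE)} if no colour is used more than $q+1$ times and at most $r$ colours are used $q+1$ times. If $G$ has an SE $L$-colouring for every such $L$, then $G$ is \textnormal{SE $k$-choosable}.
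\end{defs}

When all lists are equal, the SE colourings are exactly the equitable $k$-colourings. For $A\subseteq V(G)$, let $e(A)$ be the number of edges with both ends in $A$. We call $G$ \emph{$(a,b)$-sparse} if $e(A)\leq a|A|+b$ whenever $|A|\geq2$. The \emph{maximum average degree} of $G$ is the largest value of $2e(A)/|A|$.

Stars show that sparseness alone does not give an equitable colouring, and most results on sparse graphs also bound the maximum degree $\Delta$. In 2005, Kostochka, Nakprasit and Pemmaraju \cite{KNP} proved that $d$-degenerate graphs with $\Delta\leq n/15$ are equitably $k$-colourable for $k\geq16d$. In 2018, Dong and Zhang \cite{DZ} proved that graphs of maximum average degree less than $3$ are equitably $k$-choosable for $k\geq\max\{\Delta,4\}$.

A second line of work leaves $\Delta$ unrestricted and assumes minimum degree at least two. In 2008, Wu and Wang \cite{WW} proved that such a graph is equitably $k$-colourable for all $k\geq4$ if it is planar of girth at least $14$. Two years later, Luo, Sereni, Stephens and Yu \cite{LSSY} lowered the girth to $10$. Sharp bounds followed in 2024.

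\begin{thm}[Kierstead, Kostochka and Xiang \cite{KKX}]\label{kkx}
Let $G$ have minimum degree at least two. If $G$ is $(\frac76,\frac13)$-sparse, then it is SE $3$-choosable. If $G$ is $(\frac54,\frac12)$-sparse, then it is SE $4$-choosable.
\end{thm}

Here \emph{sharp} means that raising the additive constant to its next meaningful value admits infinitely many graphs with no equitable $k$-colouring. The authors of \cite{KKX} set out to find the exact sparseness for each $k$ in turn, and report that a paper on $k=5$ is in preparation. To our knowledge, no sharp bound was known for any $k\geq6$. We give one for all of these values.

\begin{thm}\label{main}
Let $k\geq6$. If $G$ is $(\frac32,-2)$-sparse and each vertex of $G$ is adjacent to at most $2k-2$ leaves, then $G$ is SE $k$-choosable. In particular, every $(\frac32,-2)$-sparse graph of minimum degree at least two is SE $k$-choosable.
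\end{thm}

This is sharp in the same sense, for every $k\geq 6$. The graph formed by $t\geq k$ triangles with one common vertex is $(\frac32,-\frac32)$-sparse. It has no equitable $k$-colouring, since it has more than $2k$ vertices and the common vertex is alone in its class. The star $K_{1,2k-1}$ shows that the bound on leaves is also sharp. Euler's formula gives the following consequence.

\begin{cor}
Planar graphs of girth at least six and minimum degree at least two are SE $k$-choosable for all $k\geq6$.
\end{cor}

For larger minimum degree, the slope of the sharp bound depends on $k$.

\begin{thm}\label{large}
Let $d\geq3$ and $k\geq3d+13$, and let $G$ have minimum degree at least $d$. If
\begin{equation}\label{dense}
2e(A)\leq (d+1)|A|-d\left\lfloor |A|/k\right\rfloor+d-2\qquad\text{for all }A\subseteq V(G),
\end{equation}
then $G$ is SE $k$-choosable. In particular, this holds if $G$ has maximum average degree at most $d+1-\frac dk$.
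\end{thm}

Neither the term $d-2$ nor the constant $d+1-\frac dk$ can be increased (Proposition \ref{sharp}). Note that the slope $\frac12(d+1-\frac dk)$ takes the values $\frac76$ and $\frac54$ of Theorem \ref{kkx} when $d=2$ and $k=3,4$.

Kierstead, Kostochka and Xiang also expected the graphs in Theorem \ref{kkx} to be SE $k$-choosable for all larger $k$. Proposition \ref{basic} confirms this for $k\geq6$.

\subsection{Outline}
Section 2 contains our tools for extending and modifying colourings, and a sketch of the proof of Theorem \ref{main}. Section 3 describes a minimum counterexample to that theorem, and Section 4 rules it out by discharging. In Section 5, we prove Theorem \ref{large} and show that it is sharp. Section 6 lists the cases that we leave open.

\section{Preliminaries}

Throughout, $L$ assigns lists of size $k$, and \emph{colouring} means $L$-colouring. Subsections 2.1 and 2.2 give ways to extend an SE colouring. Subsection 2.3 describes what prevents a colouring from being balanced. The last two subsections prepare the proof of Theorem \ref{main}.

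\subsection{Rainbow Sets}

A set of vertices is \emph{rainbow} if its colours are distinct.

\begin{obs}\label{rainbow}
A colouring of $qk+r$ vertices, where $0\leq r<k$, is SE if and only if the vertices can be partitioned into $q$ rainbow sets of size $k$ and one rainbow set of size $r$.
\end{obs}
\begin{proof}
Such a partition clearly makes the colouring SE. Conversely, an SE colouring uses at least $r$ colours, since $qk+r\geq r(q+1)$. So some rainbow set of size $r$ meets every class of size $q+1$. List the other vertices class by class, and deal them cyclically into $q$ sets.
\end{proof}

\begin{lemma}\label{add}
Given an SE colouring and an integer $1\leq m\leq k$, there is a set $F$ of at most $k-m$ colours with the following property. If $m$ further vertices are properly coloured with distinct colours outside $F$, then the resulting colouring is SE.
\end{lemma}
\begin{proof}
Let $R$ be the set of size $r$ from Observation \ref{rainbow}. Choose $R'\subseteq R$ of size $\min\{r,k-m\}$, and let $F$ be its set of colours. The new vertices form a rainbow set with $R'$, and either this set has size $k$ or $R'=R$. In both cases Observation \ref{rainbow} applies.
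\end{proof}

\subsection{Strips}

\begin{defs}
A \textnormal{strip} is a set of two or three vertices that induces a path, and in which each vertex has exactly one neighbour outside the set. A family of strips is \textnormal{separated} if its members are disjoint and no edge joins two of them.
\end{defs}

The next lemma shows that any number of strips at a vertex cost no more than one extra neighbour. The case with no strips is a lemma of Pelsmajer \cite{P}, in the form given in \cite{KKX}. For colouring without lists, Luo et al.\ \cite{LSSY} used the fact that a two-vertex strip can be added back when its two outside neighbours have different colours.

\begin{defs}
Let $\mathcal F$ be a separated family of strips in $G$. Let $Q$ be a set of vertices outside these strips, containing a neighbour of each of them, and let $G'=G-Q-\bigcup\mathcal F$. The \textnormal{cost} of $u\in Q$ is its number of neighbours in $G'$, increased by one if $u$ has a neighbour in $\bigcup \mathcal F$. An ordering $u_1,\dots,u_m$ of $Q$ is \textnormal{cheap} if each $u_i$ has cost at most $i-1$.
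\end{defs}

\begin{lemma}\label{extend}
Let $k\geq6$, let $G$ be triangle-free, and let $\mathcal F$, $Q$ and $G'$ be as above. If $|Q|\leq k$ and $Q$ has a cheap ordering, then every SE colouring $f$ of $G'$ extends to an SE colouring of $G$.
\end{lemma}
\begin{proof}
For each strip in $\mathcal F$, fix a path $axyb$ with $x,y$ in the strip, $a\in Q$, and $b$ outside the strip. Then $b\in Q\cup V(G')$, and $a\neq b$ as $G$ is triangle-free. Once $a$ and $b$ are coloured, call the strip \emph{bad} if $L(x)\setminus\{f(a)\}$ and $L(y)\setminus\{f(b)\}$ are the same set of size $k-1$, and \emph{good} otherwise. For a good strip, these two sets together contain at least $k$ colours. Given the colour of one of $a,b$, at most one colour for the other makes the strip bad.

Let $u_1,\dots,u_m$ be a cheap ordering, and take $F$ from Lemma \ref{add}. Colour $u_m,\dots,u_1$ in this order with distinct colours outside $F$. If $u_i$ has $j$ neighbours in $G'$, then it has at least
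\[k-(k-m)-(m-i)-j=i-j\]
choices. This is at least one, and at least two if $u_i$ has a neighbour in $\bigcup\mathcal F$. We can therefore colour $u_i$ so that at least half of the strips decided at this step are good. By Lemma \ref{add}, the colouring remains SE.

At least half of the strips in $\mathcal F$ are now good. Split $\mathcal F$ into groups of one or two strips, each containing a good strip, and colour the groups one at a time. Suppose the next group has $s$ vertices, so that $s\leq6\leq k$, and let $F'$ be given by Lemma \ref{add} for $s$. Each vertex of the group has one coloured neighbour, and hence at least $s-1$ available colours outside $F'$. Because of the good strip, at least $s$ such colours are available to the group as a whole. By Hall's theorem, the group can be given distinct colours outside $F'$, and the colouring remains SE.
\end{proof}

\subsection{Recolouring}

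The following argument, which moves vertices along a path of colour classes, is standard in equitable colouring; see Kierstead and Kostochka \cite{KK} for its use with lists.

\begin{lemma}\label{stuck}
Let $G$ have $n=qk+r$ vertices, where $0\leq r<k$, and no SE colouring. Let $\psi$ be a colouring of $G[Y]$ that extends to $G$. Then there are an extension $f$ of $\psi$ to $G$ and a set $T$ of $b$ colours, with $1\leq b\leq k-1$, such that $B=f^{-1}(T)$ satisfies the following.
\begin{enumerate}
\item[(i)] $|B|\geq bq+\min\{b,r\}+1\geq bn/k+1$, and some colour in $T$ is used more than $q$ times.
\item[(ii)] If $y\in B\setminus Y$, then every colour in $L(y)\setminus T$ appears on a neighbour of $y$. In particular, $y$ has at least $k-b$ neighbours outside $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $f$ to minimize the sum of the squares of the class sizes, and let $s$ be the largest class size. Draw an arc from colour $\alpha$ to colour $\beta$ if some vertex outside $Y$ has colour $\alpha$, has $\beta$ in its list, and has no neighbour of colour $\beta$. Let $T$ consist of the colours used $s$ times and all colours reachable from them. Then (ii) holds.

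Moving one vertex along each arc of a directed path gives another extension of $\psi$. The first class shrinks by one, the last grows by one, and the others keep their sizes. By the choice of $f$, every colour in $T$ is thus used at least $s-1$ times. As $f$ is not SE, either $s\geq q+2$, or $s=q+1$ and more than $r$ colours are used $s$ times. Both cases give $|B|\geq bq+\min\{b,r\}+1$. Since $|B|\leq n$, we have $b<k$, and then $\min\{b,r\}\geq br/k$.
\end{proof}

This already gives a first density bound.

\begin{prop}\label{basic}
Let $k\geq5$, and let $G$ be a $k$-choosable graph with $n$ vertices, $e$ edges and minimum degree at least two. If $2e<3(1-\frac1k)n+2$, then $G$ is SE $k$-choosable. Hence every $(\frac54,\frac12)$-sparse graph of minimum degree at least two is SE $k$-choosable for all $k\geq6$.
\end{prop}
\begin{proof}
If there is no SE colouring, apply Lemma \ref{stuck} with $Y=\emptyset$ and let $m=k-b$. Summing degrees gives $2e\geq3|B|$ if $m=1$, gives $2e\geq2m|B|$ if $2\leq m\leq k-2$, and gives $2e\geq2n+(k-3)|B|$ if $m=k-1$. By (i), each of these bounds is at least $3(1-\frac1k)n+2$. The last statement follows because $(\frac54,\frac12)$-sparse graphs are $3$-degenerate.
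\end{proof}

\subsection{Potential}

In the manner of Kostochka and Yancey \cite{KY}, we record density by a \emph{potential}
\[p(A)=3|A|-2e(A).\]
A graph is $(\frac32,-2)$-sparse exactly when $p(A)\geq4$ for all $A$ with $|A|\geq2$. Such a graph contains neither a triangle nor $K_{2,3}$, since both have potential $3$. We use these two facts freely in Sections 3 and 4.

\subsection{Outline of the Proof of Theorem \ref{main}}

All leaves of a minimum counterexample are adjacent to one vertex $v$. We set aside the leaves and a maximal separated family of strips, and study the remaining graph $H$. Lemma \ref{extend} lets us delete up to six vertices together with all adjacent strips. This may create new leaves. Potential bounds their number at each vertex other than $v$, and at $v$ we make sure that the number does not grow.

We then discharge in $H$. The vertex $v$ can afford to give one unit to each neighbour. Vertices that remain short of charge therefore have few neighbours in common with $v$, and this allows us to delete them.

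\section{Structure of a Minimum Counterexample}

Fix $k\geq6$. Call a graph \emph{admissible} if it satisfies the hypotheses of Theorem \ref{main}. In Sections 3 and 4, $G$ is an admissible graph with no SE $L$-colouring for some $L$. We choose $G$ with as few vertices as possible, and then with as many edges as possible.

\subsection{General Structure Results}

\begin{lemma}\label{leaves}
Every component of $G$ has at least three vertices, and all leaves of $G$ have the same neighbour.
\end{lemma}
\begin{proof}
A smaller component could be deleted and then added back by Lemma \ref{extend}. Now let $x$ and $y$ be leaves with distinct neighbours $u$ and $w$. Then $xy\notin E(G)$. Let $A$ contain $x$, $y$, and exactly $j$ of $u,w$. In $G+xy$, the potential of $A$ is $p(A\setminus\{x,y\})+4-2j$. This is at least $4$ for each $j\in\{0,1,2\}$. So $G+xy$ is a counterexample with more edges, a contradiction.
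\end{proof}

The device of joining two leaves is taken from \cite{KKX}. Let $v$ be the common neighbour of the leaves, or any vertex if there are no leaves. Let $\mathcal C$ be a maximal separated family of strips of $G$ that avoid $v$. Obtain $H$ from $G$ by deleting the leaves and the strips in $\mathcal C$.

For $u\in V(H)$, let $\mathcal C(u)$ be the set of strips in $\mathcal C$ containing a neighbour of $u$. We call $u$ \emph{anchored} if $\mathcal C(u)\neq\emptyset$. An unanchored vertex other than $v$ has the same neighbours in $H$ as in $G$. \emph{Until the end of Section 4, $\deg(u)$, $N(u)$ and $N[u]$ refer to $H$.} A \emph{$j$-vertex} is a vertex other than $v$ with degree $j$ in $H$.

We note that
\begin{equation}\label{potH}
p(V(H))\geq4.
\end{equation}
Otherwise $V(H)=\{v\}$. Each strip in $\mathcal C$ has at least two neighbours in $H$, so $\mathcal C$ is empty and $G$ is a star with at most $2k-2$ leaves. Give distinct colours to $v$ and as many leaves as possible up to $k-1$, and then give distinct colours to the at most $k-1$ remaining leaves. This colouring is SE, a contradiction.

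Vertices outside $H$ have degree at most three in $G$. To show that an induced subgraph of $G$ is admissible, it therefore suffices to count its leaves at vertices of $H$.

\begin{lemma}\label{mindeg}
Every vertex of $H$ other than $v$ has degree at least two.
\end{lemma}
\begin{proof}
Assume that the set $U$ of $0$-vertices and $1$-vertices is nonempty. Its members are neither isolated nor leaves in $G$, so they are anchored. Choose $u\in U$ with $|\mathcal C(u)|$ minimum, fix $C\in\mathcal C(u)$, and let $W=\{w\in U:\mathcal C(w)=\mathcal C(u)\}$. Every vertex of $W$ has a neighbour in $C$, so $|W|\leq3$. If some vertex of $W$ is adjacent to $v$, we may take it to be $u$.

Let $\Lambda$ consist of two leaves of $G$, or of all leaves if there are fewer than two. Let $Q=C\cup\Lambda\cup\{u\}$ and $\mathcal F=\mathcal C(u)\setminus\{C\}$. A neighbour of $u$ in $C$ has cost $0$, the other vertices of $C\cup\Lambda$ have cost at most $1$, and $u$ has cost at most $2$. So $|Q|\leq6$ and $Q$ has a cheap ordering.

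Let $G'=G-Q-\bigcup\mathcal F$. Vertices in the surviving strips keep their degrees. Hence a new leaf of $G'$ whose neighbour lies in $H$ belongs to $\{v\}\cup N(u)\cup(W\setminus\{u\})$. There are at most four such leaves. At most two of them are adjacent to $v$: if $uv$ is an edge then $N(u)=\{v\}$, and otherwise no vertex of $W$ is adjacent to $v$. By the choice of $\Lambda$, the graph $G'$ is admissible. It has an SE colouring by minimality, and Lemma \ref{extend} gives a contradiction.
\end{proof}

The following sets keep track of new leaves at $v$.

\begin{defs}
For $S\subseteq V(H)\setminus\{v\}$, let $D(S)=\{y\in N(v)\setminus S: N(y)\subseteq S\cup\{v\}\}$. If $H[S]$ is nonempty and connected, a \textnormal{configuration on $S$} is a set $Q$ consisting of $S$, $D(S)$, and zero or more strips of $\mathcal C$ that have a neighbour in $S$. Costs in $Q$ are computed with $\mathcal F$ equal to the family of all other strips of $\mathcal C$ that have a neighbour in $Q$.
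\end{defs}

\begin{lemma}\label{reduce}
No configuration with at most six vertices has a cheap ordering.
\end{lemma}
\begin{proof}
Let $Q$ be a configuration on $S$ with $|Q|\leq6$. By minimality and Lemma \ref{extend}, it is enough to show that $G'=G-Q-\bigcup\mathcal F$ is admissible. As before, every new leaf of $G'$ lies in $H$.

A new leaf $y$ adjacent to $v$ has no neighbour in $D(S)$, since there are no triangles. Then $N(y)\subseteq S\cup\{v\}$ and so $y\in D(S)$, which is impossible. Thus $v$ gains no leaves.

Let $w\in V(H)\setminus(Q\cup\{v\})$, and let $Y$ be the set of leaves of $G'$, other than $v$, that are adjacent to $w$. By Lemma \ref{mindeg}, each $y\in Y$ has a neighbour in $S\cup D(S)$, and by the definition of $D(S)$ this neighbour is in $S$. Since $H[S]$ is connected,
\[4\leq p(S\cup Y\cup\{w\})\leq3(|S|+|Y|+1)-2(|S|-1+2|Y|)=|S|+5-|Y|.\]
So $|Y|\leq7$, and $w$ is adjacent to at most $8\leq2k-2$ leaves of $G'$.
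\end{proof}

We apply Lemma \ref{reduce} with three conventions. First, the cost of a vertex of $S$ is at most its number of neighbours in $H-Q$, plus one if it is anchored. Second, any strips in $Q$ come first in the ordering, starting from a vertex with a neighbour in $S$; their costs are at most $0,1,\dots,1$. Third, vertices of $D(S)$ have cost at most $2$, so they can go anywhere after the first two positions. We put them last unless we say otherwise.

\subsection{Forbidden Structures}

\begin{lemma}\label{two}
No $2$-vertex is anchored.
\end{lemma}
\begin{proof}
Let $u$ be an anchored $2$-vertex, let $S=\{u\}$, and let $C\in\mathcal C(u)$. Then $|D(S)|\leq2$. If $D(S)\neq\emptyset$ or $\mathcal C(u)=\{C\}$, then $u$ has cost at most $2$ in $C\cup S\cup D(S)$. Otherwise, take from $\mathcal C(u)$ either one strip of size three or two strips of size two, and follow them by $u$, which has cost at most $3$. In each case we have a cheap ordering of a configuration with at most six vertices, contrary to Lemma \ref{reduce}.
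\end{proof}

\begin{lemma}\label{three}
No two $2$-vertices are adjacent. If a $3$-vertex is adjacent to a $2$-vertex, then it is unanchored and is adjacent to no other $2$-vertex.
\end{lemma}
\begin{proof}
By the maximality of $\mathcal C$, no strip consists of unanchored vertices of $H-v$. With Lemma \ref{two}, this excludes two adjacent $2$-vertices. It also excludes an unanchored $3$-vertex adjacent to two $2$-vertices.

It remains to exclude an anchored $3$-vertex $u$ adjacent to a $2$-vertex $x$. Choose $x$ in $N(v)$ if possible, and let $S=\{u,x\}$. A vertex of $D(S)$ has only one neighbour in $S$, so it is a $2$-vertex, and so that neighbour is $u$. If such a vertex exists, then $x\in N(v)$ as well. As there is no $K_{2,3}$, it follows that $|D(S)|\leq1$. The costs of $x$ and $u$ are at most $1$ and $3$. For $C\in\mathcal C(u)$, the ordering $C,x,u,D(S)$ contradicts Lemma \ref{reduce}.
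\end{proof}

\begin{lemma}\label{debris}
Let $S\subseteq V(H)\setminus\{v\}$, let $z\in S$, and let $y\in D(S)$. Then some neighbour of $y$ in $S$ is not a $2$-vertex adjacent to $z$.
\end{lemma}
\begin{proof}
Otherwise $y$ has one or two neighbours in $S$, as there is no $K_{2,3}$. Then $y$ is a $2$-vertex adjacent to a $2$-vertex, or a $3$-vertex adjacent to two $2$-vertices. Both contradict Lemma \ref{three}.
\end{proof}

\section{Discharging}

Give each $u\in V(H)$ the charge $\deg(u)-3$. By \eqref{potH}, the total charge is
\begin{equation}\label{total}
-p(V(H))\leq-4.
\end{equation}
A vertex of $N(v)$ is a \emph{spoke} if it has degree two, and is \emph{rich} otherwise. A vertex of $H-N[v]$ is a \emph{link} if it has degree two, and is \emph{remote} otherwise. The rules below are applied in order. As in the discharging of Postle and Smith-Roberge \cite{PS}, the last rule pays only those vertices that the earlier rules leave negative.

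\begin{itemize}
\item[\textbf{R1.}] The vertex $v$ sends $1$ to each neighbour.
\item[\textbf{R2.}] Each rich vertex sends $\frac12$ to each neighbour other than $v$.
\item[\textbf{R3.}] Each remote vertex sends $\frac12$ to each adjacent link.
\item[\textbf{R4.}] Each remote vertex that is not strained sends $\frac12$ to each poor neighbour.
\end{itemize}

\begin{defs}
For a remote vertex $u$, let $\rho(u)$ be its number of rich neighbours. We call $u$ \textnormal{poor} if it is adjacent to more than $2(\deg(u)-3)+\rho(u)$ links, that is, if its charge is negative after R3. Links and poor vertices are \textnormal{low}. We call $u$ \textnormal{strained} if it has more than $2(\deg(u)-3)+\rho(u)$ low neighbours.
\end{defs}

Every poor vertex is strained. We will show that every vertex other than $v$ ends with non-negative charge.

\subsection{Vertices That Are Not Poor}

\begin{lemma}\label{nonneg}
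The vertex $v$ ends with charge $-3$. Every other vertex that is not poor ends with non-negative charge.
\end{lemma}
\begin{proof}
The first statement is immediate from R1. A spoke receives $1$ from $v$. By Lemma \ref{three}, both neighbours of a link are rich or remote, so a link receives $\frac12$ twice. A rich vertex of degree $j\geq 3$ ends with $j-2-\frac12(j-1)\geq0$. A remote vertex that is not poor is non-negative after R3. It sends charge in R4 only if it is not strained, in which case it can afford to.
\end{proof}

\subsection{Poor Vertices}

We begin with the neighbourhood of a strained vertex. No low vertex lies in $N(v)$, so the definition and Lemma \ref{three} give the following.

\begin{obs}\label{strained}
If $u$ is strained, then one of the following holds:
\begin{enumerate}
\item[(a)] $\deg(u)=3$, and $u$ has at least $1+\rho(u)$ low neighbours;
\item[(b)] $\deg(u)=4$, and $u$ has at least three low neighbours and no rich neighbour;
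\item[(c)] $\deg(u)=5$, and all neighbours of $u$ are low.
\end{enumerate}
In each case, $u$ has at most one neighbour in $N(v)$.
\end{obs}

By Lemma \ref{three}, a poor $3$-vertex is unanchored and is adjacent to exactly one link and no spoke. Being poor, it then has no rich neighbour either. Together with Lemma \ref{two}, this shows that low vertices of degree at most three are unanchored.

\begin{lemma}\label{anchored}
Let $u$ be strained and anchored. Then $u$ has at most one low neighbour of degree at most three, and it has none if $\deg(u)=3$.
\end{lemma}
\begin{proof}
Assume otherwise, and let $C\in\mathcal C(u)$. Consider a set $S$ consisting of $u$ and some of its low neighbours of degree at most three. Each of these neighbours has cost at most $2$. Poor $3$-vertices have no neighbour in $N(v)$, so Lemma \ref{debris} gives $D(S)\subseteq N(u)$. Hence $|D(S)|\leq1$.

If $\deg(u)=3$ or $u$ is adjacent to a spoke, take $S=\{u,w\}$ with one such neighbour $w$. In the second case $\deg(u)\leq4$ and the spoke is in $D(S)$. So $u$ has cost at most $3$, and the ordering $C,w,u,D(S)$ is cheap.

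Otherwise $\deg(u)\in\{4,5\}$ and $u$ has no neighbour in $N(v)$. Take $S=\{u,w,w'\}$ with two such neighbours. Then $D(S)=\emptyset$, the cost of $u$ is at most $4$, and the ordering $C,w,w',u$ is cheap. Both cases contradict Lemma \ref{reduce}.
\end{proof}

\begin{lemma}\label{poor}
Every poor vertex is unanchored and has no neighbour in $N(v)$. It is either a $3$-vertex adjacent to exactly one link or a $4$-vertex adjacent to exactly three links. In particular, its charge after R3 is $-\frac12$.
\end{lemma}
\begin{proof}
We have seen this for $3$-vertices. Any other poor vertex $z$ has no rich neighbour, and is a $4$-vertex adjacent to at least three links or a $5$-vertex adjacent to five. By Lemma \ref{anchored}, it is unanchored. If the lemma fails for $z$, then all its neighbours are $2$-vertices. For $S=N[z]$, Lemma \ref{debris} gives $D(S)=\emptyset$. Now $z$ has cost $0$ and its neighbours have cost $1$, contrary to Lemma \ref{reduce}.
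\end{proof}

\begin{lemma}\label{poor4}
No poor $4$-vertex has a strained neighbour. Consequently, every strained vertex is unanchored, and its low neighbours have degree at most three.
\end{lemma}
\begin{proof}
Let $z$ be a poor $4$-vertex with a strained neighbour $u$, and let $x_1,x_2,x_3$ be the links adjacent to $z$.

First assume that $u$ is unanchored or has degree at most four, and let $S=N[z]$. By Lemmas \ref{debris} and \ref{poor}, we have $D(S)\subseteq N(u)$, so $|D(S)|\leq1$. The vertices $z,x_1,x_2,x_3,u$ have costs at most $0,1,1,1,4$, contrary to Lemma \ref{reduce}.

So $u$ is an anchored $5$-vertex. By Observation \ref{strained} and Lemma \ref{anchored}, it has a poor neighbour $w\neq z$. Let $S=N[z]\cup\{w\}$. None of $z,u,w$ has a neighbour in $N(v)$, so $D(S)=\emptyset$ by Lemma \ref{debris}. The vertices $z,x_1,x_2,x_3,w,u$ have costs at most $0,1,1,1,3,4$, again contrary to Lemma \ref{reduce}.

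The second statement follows from the first, Observation \ref{strained}, and Lemmas \ref{anchored} and \ref{poor}.
\end{proof}

\begin{lemma}\label{poor3}
No poor $3$-vertex has two strained neighbours.
\end{lemma}
\begin{proof}
Let $z$ be a poor $3$-vertex adjacent to a link $x$ and to strained vertices $u$ and $u'$. All four vertices are unanchored. Let $S=N[z]$. By Lemmas \ref{debris} and \ref{poor}, each vertex of $D(S)$ is adjacent to $u$ or $u'$, so $|D(S)|\leq2$. In each case below, we contradict Lemma \ref{reduce}.

\medskip\noindent\emph{Case 1: $D(S)\neq\emptyset$.} By symmetry, some $y\in D(S)$ is adjacent to $u$, and then $\deg(u)\leq4$. The vertices $z,x,y,u,u'$ have costs at most $0,1,2,2,4$, and at most one more vertex of $D(S)$ follows them.

\medskip\noindent\emph{Case 2: $D(S)=\emptyset$ and $\deg(u)=\deg(u')=3$.} The vertices $z,x,u,u'$ have costs at most $0,1,2,2$.

\medskip\noindent\emph{Case 3: $D(S)=\emptyset$ and, by symmetry, $\deg(u)\geq4$.} Then $u$ has a low neighbour $w\neq z$. We have $w\notin S$ since there are no triangles, and $\deg(w)\leq3$ by Lemma \ref{poor4}. Every vertex of $D(S\cup\{w\})$ is adjacent to $w$. There is at most one such vertex if $w$ is a link, and none if $w$ is poor. The vertices $z,x,w,u,u'$ have costs at most $0,1,2,3,4$.
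\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, take $G$ and $H$ as in Section 3. By Lemmas \ref{poor}, \ref{poor4} and \ref{poor3}, every poor vertex has a remote neighbour that is not strained. It therefore receives at least $\frac12$ in R4 and ends with non-negative charge. By Lemma \ref{nonneg}, the total charge is at least $-3$. This contradicts \eqref{total}.
\end{proof}

\section{Larger Minimum Degree}

We turn to Theorem \ref{large}. We first colour the vertices of large degree so that few of their neighbours are confined to any one set of $k-1$ colours. We then apply Lemma \ref{stuck} twice.

Let $G$ be a counterexample with as few vertices as possible, and fix $L$ for which it has no SE colouring. Let $n=|V(G)|$ and $q=\lfloor n/k\rfloor$. Then $q\geq1$, since otherwise $G$ has a rainbow colouring. By Lemma \ref{add}, no component of $G$ is $K_{d+1}$. By \eqref{dense}, $G$ is $(d+1)$-degenerate, and
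\begin{equation}\label{excess}
X:=\sum_{u\in V(G)}(\deg(u)-d)\leq n-dq+d-2<n.
\end{equation}
Partition $V(G)$ into the set $V_d$ of vertices of degree $d$, the set $Z$ of vertices of degree at least $3d+3$, and the set $M$ of all others. Let $\sigma=\sum_{z\in Z}\deg(z)$. Since $n<2kq$, we have $|Z|\leq X/(2d+3)<2kq/9$.

\subsection{Vertices of Large Degree}

For a colouring $\phi$ of $G[Z]$ and a set $T$ of $k-1$ colours, let $s(T)$ be the number of pairs $(z,y)$ with $z\in Z$, $y\in N(z)$ and $L(y)\setminus\{\phi(z)\}=T$.

\begin{lemma}\label{precolour}
There is a colouring $\phi$ of $G[Z]$ that uses each colour at most $q$ times and satisfies $\sigma-s(T)\geq(2d+2)(|Z|-1)$ for every set $T$ of $k-1$ colours.
\end{lemma}
\begin{proof}
Order $Z$ so that each vertex has at most $d+1$ earlier neighbours, and colour in this order. Let $\sigma_i$ and $s_i(T)$ be the contributions of the first $i$ vertices to $\sigma$ and $s(T)$. We maintain $\sigma_i-s_i(T)\geq(2d+2)(i-1)$ for all $T$, which is true for $i=0$.

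After $i$ steps, call $T$ \emph{dangerous} if $\sigma_i-s_i(T)<(2d+2)i$. Since $\sigma_i\geq(3d+3)i$, a dangerous set has $s_i(T)>\sigma_i/3$. Each pair counts towards at most one $T$, so at most two sets are dangerous.

Let $z$ be the next vertex. For each dangerous $T$, at most two colours $c$ satisfy $L(y)\setminus\{c\}=T$ for more than a third of the neighbours $y$ of $z$. Give $z$ a colour that avoids these, the colours of its earlier neighbours, and the colours already used $q$ times. This excludes fewer than $4+(d+1)+2k/9<k$ colours. The quantity $\sigma_i-s_i(T)$ does not decrease for any $T$, and it grows by at least $\frac23\deg(z)\geq2d+2$ if $T$ is dangerous.
\end{proof}

Fix such a $\phi$. For a set $T$ of $k-1$ colours, let $Z(T)=\{z\in Z:\phi(z)\notin T\}$. Let $U(T)$ be the set of $y\in V_d$ for which some colour in $L(y)\setminus T$ is not used by $\phi$ on a neighbour of $y$.

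\begin{lemma}\label{indep}
For every set $T$ of $k-1$ colours, $U(T)$ contains an independent set of size at least $q-|Z(T)|$.
\end{lemma}
\begin{proof}
The graph $G[V_d]$ has maximum degree at most $d$ and contains no $K_{d+1}$, as this would be a component of $G$. Since $d\geq3$, it is $d$-colourable by Brooks' theorem \cite{B}. So $U(T)$ contains an independent set of size at least $|U(T)|/d$.

If $Z(T)=\emptyset$, then $|U(T)|=|V_d|\geq n-X>d(q-1)$, and we are done. Otherwise it suffices to show that $|U(T)|>d(q-2)$. Let $y\in V_d\setminus U(T)$. Either $y$ has two neighbours in $Z$, or it has one neighbour $z\in Z$ and the pair $(z,y)$ counts towards $s(T)$. By Lemma \ref{precolour},
\[|V_d\setminus U(T)|\leq\tfrac12(\sigma+s(T))\leq\sigma-(d+1)(|Z|-1).\]
Adding $|M|+|Z|$ to both sides gives $n-|U(T)|\leq|M|+\sigma-d|Z|+d+1\leq X+d+1$. By \eqref{excess}, $|U(T)|\geq d(q-2)+1$.
\end{proof}

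\subsection{Balancing the Colour Classes}

\begin{lemma}\label{obstruct}
Let $Y\supseteq Z$ with $|Y\setminus Z|\leq q$. Let $\psi$ be a colouring of $G[Y]$ that extends $\phi$ and uses each colour at most $q$ times. Then there are an extension $f$ of $\psi$ to $G$ and a set $T$ of $k-1$ colours with the following properties. The set $A=\{u:f(u)\notin T\}$ has at most $q-1$ vertices, and if $y\notin A\cup Y$, then every colour in $L(y)\setminus T$ appears on a neighbour of $y$.
\end{lemma}
\begin{proof}
Vertices outside $Z$ have degree less than $k$, so $\psi$ extends to $G$. Take $f$, $T$, $B$ and $b$ from Lemma \ref{stuck}, and let $m=k-b$ and $A=V(G)\setminus B$. If $m=1$, then (i) gives $|A|\leq q-1$ and we are done. Assume that $m\geq2$.

By (i), $B\setminus Y$ is nonempty. Its vertices have degree at least $m$, so $m\leq3d+2$. Let $B'=(B\setminus Y)\cup(B\cap Z)$. Then $|B'|>(k-m-1)n/k$ and $|A|<mn/k$.

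If $2\leq m\leq d+1$, we count the contributions of $A$ and $B\cap Z$ to $X$. This gives
\[X\geq m|B\setminus Y|-d|A|+m|B\cap Z|>m(k-m-d-1)\,\frac nk.\]
If $d+2\leq m\leq3d+2$, we count the contribution of $B'$, whose vertices have degree at least $m$. This gives
\[X>(m-d)(k-m-1)\,\frac nk.\]
Both coefficients of $n/k$ are concave in $m$. At the ends of the two ranges, they take the values $2(k-d-3)$, $(d+1)(k-2d-2)$ and $(2d+2)(k-3d-3)$, each of which is at least $k$. So $X>n$, contrary to \eqref{excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Apply Lemma \ref{obstruct} with $Y=Z$ to obtain $T$ and $A$. Then $|Z(T)|\leq q-1$. By Lemma \ref{indep}, there is an independent set $I\subseteq U(T)$ of size exactly $q-|Z(T)|$. Extend $\phi$ to $I$ using colours outside $T$. Exactly $q$ vertices of $Z\cup I$ now have colours outside $T$, so no colour is used more than $q$ times. Apply Lemma \ref{obstruct} with $Y=Z\cup I$ to obtain $T'$ and $A'$. Since $|A'|<q$, we have $T'\neq T$.

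We estimate $|U(T)|+|U(T')|$ in two ways. A vertex of $V_d$ with no neighbour in $Z$ lies in both sets. A vertex of $V_d$ with one neighbour in $Z$ lies in at least one, because $|T\cap T'|\leq k-2$. Hence
\begin{equation}\label{lower}
|U(T)|+|U(T')|\geq2(n-|M|-|Z|)-\sigma.
\end{equation}
On the other hand, every vertex of $U(T)$ lies in $A\setminus Z$ or has a neighbour there. Likewise, every vertex of $U(T')\setminus I$ lies in $A'\setminus Z$ or has a neighbour there. The closed neighbourhood of a vertex $a$ contains at most $d+1$ vertices of $V_d$ if $a\in V_d$, and at most $\deg(a)$ if $a\in M$. Also $\sum_{a\in M}(\deg(a)-d-1)=X-\sigma+d|Z|-|M|$. Therefore
\begin{equation}\label{upper}
|U(T)|+|U(T')|\leq q+2(d+1)(q-1)+2(X-\sigma+d|Z|-|M|).
\end{equation}
Combining \eqref{excess}, \eqref{lower} and \eqref{upper},
\[\sigma-(2d+2)|Z|\leq q+2(d+1)(q-1)-2(n-X)\leq3q-6.\]
Since $\sigma\geq(3d+3)|Z|$, it follows that $\sigma<9q$, and then that $|Z|<q$.

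Finally, every vertex outside $A\cup Z$ has a neighbour in $A$. So
\[n\leq\sigma+|Z|+(3d+3)|A\setminus Z|<(3d+13)q\leq kq\leq n,\]
a contradiction.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{sharp}
Let $d\geq3$ and $k\geq3d+13$. For every even $t\geq4$, there is a graph on $k(t+2)+1$ vertices with minimum degree $d$ and no equitable $k$-colouring that satisfies \eqref{dense} with $d-1$ in place of $d-2$, and has maximum average degree less than $d+1-\frac{dt}{k(t+2)}$.
\end{prop}
\begin{proof}
In a cycle of length $t$, replace every second edge by $d-1$ parallel edges. List the $m=dt/2$ edges of this $d$-regular multigraph around the cycle as $e_1,\dots,e_m$, so that cyclically consecutive edges share an end. Let $\ell=k(t+2)/m$ and $\theta=2/\ell=\frac{dt}{k(t+2)}<1$.

Replace each vertex by a copy of $K_d$. Replace each $e_i$ by a path $P_i$ on $\lfloor i\ell\rfloor-\lfloor(i-1)\ell\rfloor$ vertices with its ends in the two corresponding cliques, so that the paths are disjoint. The paths partition the $k(t+2)$ vertices, and any $j$ cyclically consecutive paths have fewer than $j\ell+1$ vertices in total.

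Let $R$ be the set of internal vertices of the paths. Its size is even and greater than $2d$. By Dirac's theorem on Hamilton cycles, applied to the complement, we can add $d-3$ perfect matchings of $R$ one after another without creating parallel edges. Call the result $J$, and add a vertex $v$ adjacent to all of $R$. Every vertex other than $v$ now has degree $d$. An independent set containing $v$ has at most $t+1$ vertices, so there is no equitable $k$-colouring.

For $A\subseteq V(J)$, let $\partial(A)$ be the number of edges of $J$ with exactly one end in $A$. We claim that
\begin{equation}\label{cut}
|A\setminus R|+\partial(A)\geq\theta|A|.
\end{equation}
Equality holds for $A=V(J)$, so let $A\neq V(J)$. A path that meets $A$ contributes at least $2$ to the left side: walking from $A$ towards either end, we leave $A$ or reach an end in $A$. Split the cyclic sequence of paths into runs, each consisting of $j-1\geq0$ paths contained in $A$ followed by one path $P$ not contained in $A$.

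If $P$ meets $A$, the run has at most $j\ell$ vertices in $A$ and contributes at least $2j=\theta j\ell$. If $P$ misses $A$ and $j\geq2$, the run has at most $(j-1)\ell+1$ vertices in $A$. It contributes at least $2(j-1)+1$, counting a clique edge between $P$ and the preceding path. The remaining runs miss $A$. Summing over the runs proves \eqref{cut}.

Sets that avoid $v$ induce average degree at most $d$. For $A^+=A\cup\{v\}$, inequality \eqref{cut} gives
\[2e(A^+)=d|A|-\partial(A)+|A\cap R|\leq(d+1-\theta)|A|.\]
This proves the bound on the maximum average degree. Moreover $(\frac dk-\theta)|A|\leq2d$, so
\[2e(A^+)\leq\left(d+1-\tfrac dk\right)|A^+|+d-1+\tfrac dk.\]
The integer $2e(A^+)-(d+1)|A^+|+d\lfloor|A^+|/k\rfloor$ is therefore at most $d-1$.
\end{proof}

\section{Open Questions}

For minimum degree two, Theorems \ref{kkx} and \ref{main} give a sharp bound for every $k\geq3$ except $k=5$, the case announced in \cite{KKX}. Our proof does not reach it, since we colour six vertices at a time.

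\begin{question}
Is every $(\frac75,-\frac35)$-sparse graph of minimum degree at least two SE $5$-choosable? Does Theorem \ref{main} hold for $k=5$?
\end{question}

The first bound would be sharp. Start with five triangles sharing a vertex $v$. Add any number of disjoint edges $xy$, each with two new paths of length two from $x$ to $v$ and one from $y$ to $v$. These graphs are $(\frac75,-\frac25)$-sparse, and in each of them $v$ lies in no independent set of size $\lfloor n/5\rfloor$.

For larger minimum degree, we do not know how far the bound $k\geq3d+13$ can be lowered.

\begin{question}
Does Theorem \ref{large} hold for all $k\geq d+1$?
\end{question}

Every $d$-regular graph satisfies \eqref{dense} when $k\geq d+1$. A positive answer would thus include, for regular graphs, the list version of the Hajnal--Szemer\'edi theorem conjectured in \cite{KPW}.

\end{document}
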